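\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Cc}{\mathscr{C}^\infty_0}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
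{\bf\LARGE Invisible obstacles and prescribed scattering matrices\\[6pt] in multimode waveguides}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We study time-harmonic acoustic waves in a waveguide containing a penetrable obstacle, at a fixed wavenumber for which $N$ modes propagate. For $N=1$ and in the absence of trapped modes, Bera, Bonnet-Ben Dhia and Chesnel proved that an obstacle can be deformed without changing its scattering matrix. We prove this for every $N$, in every dimension $d\ge2$, with or without trapped modes, the deformation being supported in any given open set. We then show that every symmetric unitary matrix of size $2N$ is attained by increasing the index in that set, even with a contrast taking a single non zero value. This yields exact cloaks and exact modal converters. In two dimensions, we also prove that the differential of the scattering matrix is onto for all $N$ when the set where the index may vary contains the support of the obstacle or reaches a wall. Examples show that ontoness can fail in other situations.

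\section{Introduction}

Let $\Om$ be a straight waveguide with sound hard walls, in which the pressure solves $\Delta u+k^2(1+\rho)u=0$. The real coefficient $\rho$ has bounded support and describes a penetrable obstacle. When $N$ modes propagate at the wavenumber $k$, a distant observer sees the obstacle only through its scattering matrix $\Sc(\rho)$, which belongs to
\[
\M:=\{S\in\mathbb{C}^{2N\times2N}\mid S^\top=S,\ S\overline{S}=\Id\}.
\]
This is a manifold of dimension $N(2N+1)$. Suppose that an obstacle $\rho_0$ is given and that we may modify it in an open set $\Ob$. Can we do so without changing $\Sc$? This is the problem of relative invisibility, and for $\rho_0\equiv0$ that of invisibility. More generally, which elements of $\M$ can be reached?

Bera, Bonnet-Ben Dhia and Chesnel \cite{BBC} treat the first question by a continuation method, which requires the differential $\dd\Sc(\rho_0)$ to be onto the tangent space of $\M$. They establish this ontoness, and hence relative invisibility \cite[Thm.~4.19]{BBC}, in a strip with $N=1$ and without trapped modes. For $N\ge2$ they give numerical results and leave ontoness open. They also point out that their method does not produce modal converters, for lack of a starting point, and they ask how to keep the index positive.

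The method originates in \cite{BN}, where the wall is perturbed. With several modes, small deformations of the wall producing neither reflection nor conversion are built in \cite{BLMN}. Thin resonators give asymptotic cloaking for $N=1$ \cite{CHN1} and asymptotic mode conversion \cite{CHN2}. Reflectionless media acting on several modes have been realized experimentally \cite{ZM}. A recent account of the subject is \cite{Ch}. We know of no earlier exact result covering arbitrary obstacles, or arbitrary target matrices, when $N\ge2$.

We go beyond \cite{BBC} in three directions. In all of them $N$ is arbitrary.
\begin{itemize}
\item In the strip and without trapped modes, $\dd\Sc(\rho_0)$ is onto as soon as $\Ob$ contains the support of $\rho_0$, or a triangle with a vertex on a wall (Theorem \ref{ThmFirst}). Ontoness is not always true (Proposition \ref{PropCounter}).
\item Relative invisibility holds for every $\rho_0$ and every $\Ob$, in any dimension $d\ge2$, even if there are trapped modes or if the differential is not onto (Theorem \ref{ThmRel}).
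\item For every $\rho_0$ and every $\Ob$, the map $\Sc:\rho_0+\mL^\infty(\Ob)\to\M$ is onto. One can require $\rho\ge\rho_0$ (Theorem \ref{ThmAll}), and even $\rho=\rho_0+c\one_E$, where $c$ is any large constant and $E\subset\Ob$ is a finite union of cubes (Theorem \ref{ThmTwo}).
\end{itemize}
Thus reciprocity and conservation of energy are the only constraints on $\Sc$, however small $\Ob$ is.

The key step is Lemma \ref{LemHess}: in each direction missed by the differential, the second differential has infinitely many positive and infinitely many negative squares. The way of exploiting such a property comes from control theory and optimization \cite[Chap.~20]{AS}, \cite{Av}. Two further ideas are borrowed. We view the equation $\Sc(\rho)=S$ as the persistence of a multiple eigenvalue, and we transplant a stable multiplicity from a model problem, as Colin de Verdi\`ere does in spectral geometry. In that language, ontoness is the strong Arnold hypothesis \cite{CdV,GK}. We also use the Fano resonance, by which a small perturbation of a trapped mode changes $\Sc$ at order one \cite{SV,CN}.

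Section \ref{SecSetting} reduces the problem to finite dimension. Ontoness is studied in Section \ref{SecOnto}, and Section \ref{SecRel} shows how to do without it. Arbitrary matrices are reached in Section \ref{SecAll}, and with piecewise constant perturbations in Section \ref{SecTwo}. The last section states what remains open.

\section{Setting}\label{SecSetting}

\subsection{The scattering problem}

Let $d\ge2$ and $\Om=\{z=(x,y)\in\R\times\omega\}$, where $\omega\subset\R^{d-1}$ is a bounded Lipschitz domain. The \emph{strip} is the case $\omega=(0;1)$. An \emph{obstacle} is a real function $\rho\in\mL^\infty(\Om)$ with bounded support. We fix a non-empty bounded open set $\Ob\subset\Om$. Functions of $\mL^\infty(\Ob)$ and $\Cc(\Ob)$ are real and are extended by zero. In contrast with \cite{BBC}, the reference obstacle $\rho_0$ need not vanish outside $\Ob$. We denote by $\ell$ any number such that $\Ob$ and the obstacles lie in $\Om_\ell:=(-\ell;\ell)\times\omega$. The equations are
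\begin{equation}\label{Pb}
\Delta u+k^2(1+\rho)u=0\ \mbox{ in }\Om,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Om.
\end{equation}
Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $\omega$, with real orthonormal eigenfunctions $\varphi_j$. Throughout, $\lambda_{N-1}<k^2<\lambda_N$ and $\beta_j:=|k^2-\lambda_j|^{1/2}$. A solution of \eqref{Pb} is called \emph{bounded} if, for $\pm x\ge\ell$,
\[
u=\sum_{j<N}(2\beta_j)^{-1/2}\big(a_j^\pm e^{-i\beta_j|x|}+b_j^\pm e^{i\beta_j|x|}\big)\varphi_j(y)+\sum_{j\ge N}c_j^\pm e^{-\beta_j|x|}\varphi_j(y).
\]
Set $a=(a^-,a^+)$ and $b=(b^-,b^+)$. Bounded solutions with $a=b=0$ are the \emph{trapped modes}. They form a space of finite dimension $p(\rho)$. It is classical (see \cite[Chap.~5]{NP} and \cite[\S2--3]{BBC}) that every $a\in\mathbb{C}^{2N}$ comes from a bounded solution, and that $b=\Sc(\rho)a$ for a matrix $\Sc(\rho)\in\M$. Since \eqref{Pb} has real coefficients, the space $\V(\rho)$ of real bounded solutions has dimension $2N+p(\rho)$.

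Let $V$ be a space of real functions with basis $v_1,\dots,v_n$, and let $\Sym(V)$ be the space of symmetric bilinear forms on $V$. A \emph{relation} in $\Ob$ is a real symmetric matrix $Q$ such that $\sum Q_{ij}v_iv_j=0$ in $\Ob$. The relations form the annihilator of the range of
\begin{equation}\label{DefL}
L:\Cc(\Ob)\to\Sym(V),\qquad (L\mu)(v,v')=\int\mu\,vv'\,dz,
\end{equation}
and the same is true with $\mL^\infty(\Ob)$ in place of $\Cc(\Ob)$. We say that $V$ has \emph{independent products} in $\Ob$ if the only relation is $Q=0$, that is, if $L$ is onto. The obstacle $\rho$ is \emph{regular} if $\V(\rho)$ has independent products in $\Ob$.

\subsection{A self-adjoint formulation}

Let $H$ be the real space $\mH^1(\Om_\ell)$, with the equivalent inner product
\[
(u,v)=\int_{\Om_\ell}\nabla u\cdot\nabla v\,dz+\sum_\pm\sum_{j\ge0}\beta_ju_j^\pm v_j^\pm,\qquad u_j^\pm:=\int_\omega u(\pm\ell,y)\varphi_j(y)\,dy.
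\]
Define the surjective map $\gamma:H\to\R^{2N}$ by $\gamma u=(\beta_j^{1/2}u_j^\pm)_{j<N}$, and the operator $M_f$ by $(M_fu,v)=\int fuv\,dz$. For a real symmetric matrix $\B$ of size $2N$, set
\[
A(\rho,\B):=\Id-k^2M_{1+\rho}-\gamma^*(\Id+\B)\gamma .
\]
This operator is self-adjoint and differs from $\Id$ by a compact operator. Let $\E$ be the diagonal matrix of size $2N$ with entries $e^{i\beta_j\ell}$, $j<N$, listed twice. By Green's formula, $u\in H$ is the restriction of an element of $\V(\rho)$ if and only if $A(\rho,0)u=\gamma^*g$ for some $g\in\R^{2N}$, and then
\begin{equation}\label{Traces}
\sqrt2\,\gamma u=\E b+\E^{-1}a,\qquad \sqrt2\,g=i(\E b-\E^{-1}a).
\end{equation}
We identify bounded solutions with their restrictions.

Let $S\in\M$ and $\tilde S:=\E S\E$. The function $\ell\mapsto\det(\tilde S+\Id)$ is entire and tends to $1$ as $\Im m\,\ell\to+\infty$, so its zeros are isolated. Whenever $S$ is given, we choose $\ell$ outside these zeros and we \emph{associate} with $S$ the matrix
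\[
\B:=i(\tilde S-\Id)(\tilde S+\Id)^{-1}.
\]
It is Hermitian and symmetric, hence real.

\begin{lemma}\label{LemKer}
Let $\B$ be associated with $S$, and let $V=\ker A(\rho,\B)$. Then $V\subset\V(\rho)$, the space $V\cap\ker\gamma$ consists of the real trapped modes, and
\[
\dim\gamma V=2N-\rank(\Sc(\rho)-S).
\]
In particular $\Sc(\rho)=S$ if and only if $\gamma V=\R^{2N}$, and in that case $V=\V(\rho)$.
\end{lemma}
\begin{proof}
The complexification of $V$ consists of the bounded solutions such that $g=\B\gamma u$. By \eqref{Traces} this means $b=Sa$, that is $a\in\ker(\Sc(\rho)-S)$. For these solutions, $\sqrt2\,\gamma u=(\tilde S+\Id)\E^{-1}a$ is an injective function of $a$.
\end{proof}

\subsection{Reduction to finite dimension}

We use the Lyapunov--Schmidt reduction. Let $A$ be a bounded self-adjoint Fredholm operator on a real Hilbert space, and $V=\ker A$. Let $G$ be equal to $A^{-1}$ on $V^\perp$ and to $0$ on $V$. For a self-adjoint operator $Z$ of small norm, set
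\[
U(Z):=(\Id-GZ)^{-1},\qquad \Phi(Z)(v,v'):=(ZU(Z)v,v')\quad\mbox{for }v,v'\in V.
\]
The map $\Phi$ is analytic, with values in $\Sym(V)$.

\begin{lemma}\label{LemLS}
We have $\ker(A-Z)=U(Z)\ker\Phi(Z)$ and
\begin{equation}\label{dPhi}
\dd\Phi(Z)(Z')(v,v')=(Z'U(Z)v,U(Z)v').
\end{equation}
In particular $\dim\ker(A-Z)\le\dim V$, with equality if and only if $\Phi(Z)=0$.
\end{lemma}
\begin{proof}
Write $u=v+u'$ with $v\in V$ and $u'\perp V$. Then $Au=Zu$ if and only if $u'=GZu$ and $Zu\perp V$. This means $u=U(Z)v$ and $\Phi(Z)(v,\cdot)=0$. Moreover the derivative of $ZU(Z)$ in the direction $Z'$ is $(\Id-ZG)^{-1}Z'(\Id-GZ)^{-1}$.
\end{proof}

\begin{remark}\label{RemInv}
Let $f$ be the indicator function of a non-empty open subset of $\Om_\ell$, and $A=A(\rho,0)$. By unique continuation, the form $\Phi(tM_f)(v,v')=t\int fvv'\,dz+O(t^2)$ is non degenerate for small $t>0$. Hence $A(\rho+tf,0)$ is invertible for small $t>0$, and in particular $p(\rho+tf)=0$.
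\end{remark}

\begin{lemma}\label{LemRed}
Let $A=A(\rho_0,\B_0)$, where $\B_0$ is associated with $\Sc(\rho_0)$, so that $V=\V(\rho_0)$. Let $\B$ be associated with $S$ for the same $\ell$. If $Z:=A-A(\rho,\B)$ is small enough and $\Phi(Z)=0$, then $\Sc(\rho)=S$, $\V(\rho)=U(Z)V$ and $p(\rho)=p(\rho_0)$.
\end{lemma}
\begin{proof}
We have $\ker A(\rho,\B)=U(Z)V$. Since $\gamma V=\R^{2N}$, also $\gamma U(Z)V=\R^{2N}$ for small $Z$. Apply Lemma \ref{LemKer}.
\end{proof}

\section{Ontoness of the differential in multimode regime}\label{SecOnto}

\subsection{A preliminary lemma}

We rely on the following known fact. Let $v\not\equiv0$ be a real $\mH^1$ solution of $\Delta v+qv=0$ in a ball centred at $0$, with $q$ bounded. Then $v$ vanishes to finite order at $0$ (see e.g. \cite{JK}), and by \cite{CF,HH},
\begin{equation}\label{Lead}
v(z)=P(z)+O(|z|^{m+\alpha}),
\end{equation}
where $\alpha\in(0;1)$ and $P\ne0$ is a homogeneous harmonic polynomial of some degree $m\ge0$.

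Let $V$ be a finite dimensional space of such solutions, and $V_m:=\{v\in V\mid v=O(|z|^m)\}$. The term of degree $m$ defines an injective linear map on $V_m/V_{m+1}$. Therefore $V$ has a basis $(v_i)$ whose leading terms $P_i$, of degrees $m_i$, are linearly independent. We call such a basis \emph{adapted}. For a symmetric matrix $Q\ne0$, we then set
\begin{equation}\label{DefK}
s:=\min\{m_i+m_j\mid Q_{ij}\ne0\},\qquad K(z,z'):=\sum_{m_i+m_j=s}Q_{ij}P_i(z)P_j(z').
\end{equation}
The polynomial $K$ is non zero, symmetric, and harmonic in each variable. Moreover
\begin{equation}\label{Blow}
K(z,z)=\lim_{r\to0^+}r^{-s}\sum_{i,j}Q_{ij}v_i(rz)v_j(rz).
\end{equation}

\begin{lemma}\label{LemWall}
Let $\Om$ be the strip and let $\mathscr{T}\subset\Om$ be an open triangle with a vertex on $\partial\Om$. Every finite dimensional space of real solutions of \eqref{Pb} has independent products in $\mathscr{T}$.
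\end{lemma}
\begin{proof}
Take the vertex as origin of polar coordinates $(r,\theta)$, with $\theta=0$ along the wall. Extend $\rho$ and the solutions evenly across the wall. By the Neumann condition, the extensions solve the equation in a disc. An even homogeneous harmonic polynomial of degree $m$ is a multiple of $r^m\cos(m\theta)$. So in an adapted basis the $m_i$ are distinct, and we may take $P_i=r^{m_i}\cos(m_i\theta)$.

Suppose that $Q\ne0$ is a relation in $\mathscr{T}$. By \eqref{Blow},
\[
\sum_{m_i+m_j=s}Q_{ij}\big(\cos(s\theta)+\cos((m_i-m_j)\theta)\big)=0
\]
on an interval, hence for all $\theta$. Different pairs $\{i,j\}$ in this sum have different values of $|m_i-m_j|$. Thus the coefficients with $|m_i-m_j|<s$ vanish. At most one pair remains, the one with $\{m_i,m_j\}=\{0,s\}$, so its coefficient vanishes too. This contradicts the definition of $s$.
\end{proof}

For sets reaching a wall, Lemma \ref{LemWall} extends \cite[Lemma~4.1]{BBC} from two solutions to any number.

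\subsection{Justification of the continuation method}

\begin{proposition}\label{PropReg}
In the strip, $\rho_0$ is regular in each of the following cases:
\begin{itemize}
\item[(a)] $\Ob$ contains an open triangle with a vertex on $\partial\Om$;
\item[(b)] $\Ob$ meets an unbounded connected component of $\Om\setminus\supp\rho_0$.
\end{itemize}
Condition (b) holds whenever $\Om\cap\supp\rho_0\subset\Ob$.
\end{proposition}
\begin{proof}
Case (a) is Lemma \ref{LemWall}. In an unbounded component $\mathscr{U}$ of $\Om\setminus\supp\rho_0$, the solutions are analytic. If $\mathscr{U}$ meets $\Ob$, a relation in $\Ob$ is therefore a relation in $\mathscr{U}$. Since $\mathscr{U}$ contains a half-strip, Lemma \ref{LemWall} applies again. Finally, either $\mathscr{U}=\Om$, or $\mathscr{U}$ has a boundary point in $\Om\cap\supp\rho_0$. This gives the last assertion.
\end{proof}

Choose $\mathbb{W}\in\M$ with $\mathbb{W}^2=\Sc(\rho_0)$, for instance a square root which is a polynomial in $\Sc(\rho_0)$. A single functional then serves for all values of $\Sc(\rho_0)$:
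\[
F(\rho):=\Im m\,\big(\mathbb{W}^{-1}\Sc(\rho)\mathbb{W}^{-1}\big).
\]
It takes its values in the real symmetric matrices, which we identify with $\R^n$, $n=N(2N+1)$.

\begin{theorem}\label{ThmFirst}
Let $\Om$ be the strip and $N\ge1$. Assume that $p(\rho_0)=0$ and that (a) or (b) holds. Then $\dd\Sc(\rho_0)$ maps $\mL^\infty(\Ob)$ onto the tangent space of $\M$, and $\dd F(\rho_0)$ is onto $\R^n$.

Let $\mu_1,\dots,\mu_n$ be mapped by $\dd F(\rho_0)$ to the canonical basis, and let $\mu_0\in\ker\dd F(\rho_0)\setminus\{0\}$. Given $r>0$, for every small enough $\eps>0$ there is exactly one $\tau\in\R^n$ with $|\tau|\le r$ and
\[
\Sc\Big(\rho_0+\eps\big(\mu_0+\sum_{j=1}^n\tau_j\mu_j\big)\Big)=\Sc(\rho_0).
\]
\end{theorem}
\begin{proof}
By \cite[Prop.~3.3]{BBC}, $\Sc$ is $\mathscr{C}^1$ near $\rho_0$ and $\dd\Sc(\rho_0)(\mu)=ik^2\int\mu\,\mathbf{u}\mathbf{u}^\top dz$, where $\mathbf{u}$ is the column of the $2N$ total fields. We have $\mathbf{u}=C\mathbf{v}$, where $\mathbf{v}$ is a basis of $\V(\rho_0)$ and $C$ is an invertible matrix. So $\dd\Sc(\rho_0)$ has the same real rank as $L$. It is thus onto the tangent space if and only if $\rho_0$ is regular, which holds by Proposition \ref{PropReg}.

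The map $S\mapsto\mathbb{W}^{-1}S\mathbb{W}^{-1}$ is a diffeomorphism of $\M$ sending $\Sc(\rho_0)$ to $\Id$. The tangent space at $\Id$ consists of the purely imaginary symmetric matrices, so $\dd F(\rho_0)$ is onto. A real element of $\M$ has eigenvalues $\pm1$, and therefore equals $\Id$ if it is close to $\Id$. Hence, near $\rho_0$, the equations $F(\rho)=0$ and $\Sc(\rho)=\Sc(\rho_0)$ are equivalent. As in \cite[Thm.~2.2]{BBC}, the map $\tau\mapsto\tau-\eps^{-1}F(\rho_0+\eps(\mu_0+\sum\tau_j\mu_j))$ tends to $0$ in $\mathscr{C}^1$ on the ball $|\tau|\le r$ as $\eps\to0$. It is then a contraction of this ball.
\end{proof}

\begin{remark}
The tangent vectors at $\Sc(0)$ are the matrices $\left(\begin{smallmatrix}R&T\\T^\top&-\overline R\end{smallmatrix}\right)$ with $R$ symmetric and $T$ skew-Hermitian. Every non reflecting element of $\M$ is of the form $\mathbb{D}\,\Sc(0)\mathbb{D}^\top$ with $\mathbb{D}$ unitary and block diagonal. So, under the assumptions of Theorem \ref{ThmFirst}, the functionals proposed in \cite[\S2.2]{BBC} for non reflection and for complete invisibility have onto differentials at non reflecting and at invisible obstacles respectively.
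\end{remark}

\subsection{Two situations where ontoness fails}

\begin{proposition}\label{PropCounter}
i) If $\omega$ has a multiple Neumann eigenvalue below $k^2$, then $\rho_0\equiv0$ is not regular, whatever $\Ob$.\\
ii) In the strip with $N\ge5$, there are an obstacle $\rho_0$ with $p(\rho_0)=0$ and a set $\Ob$ for which $\rho_0$ is not regular.
\end{proposition}
\begin{proof}
i) If $\lambda_i=\lambda_j<k^2$ with $i\ne j$, set $\beta=\beta_i$. Then
\[
(\varphi_i\cos\beta x)(\varphi_j\sin\beta x)=(\varphi_i\sin\beta x)(\varphi_j\cos\beta x).
\]

ii) The map $\kappa(x,y)=(\sinh\pi x,\cos\pi y,\sin\pi y)/\cosh\pi x$ sends the strip conformally onto the hemisphere $\Sigma=\{|X|=1,\ X_3>0\}$, with metric factor $\pi^2/\cosh^2\pi x$. Let $\phi$ be the longitude around the pole $(0,0,1)$, and let $C_\delta$ be the polar cap of radius $\delta$. Fix $\delta_0$ such that $\kappa^{-1}(C_{\delta_0})\subset(-1/2;1/2)\times(1/4;3/4)$.

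For $m=0,2,4$, the spherical harmonic $P_4^m(X_3)e^{im\phi}$ is even in $X_3$. On the subspace of $\mH^1(\Sigma)$ made of the functions $g(X_3)\cos m\phi$, the Neumann problem for $\Delta_\Sigma+20$ thus has a one dimensional kernel, and a scalar reduced map $\Phi_m$. The polynomials $(P_4^m)^2$ vanish to different orders at $1$, so they are linearly independent on every interval. Choose axisymmetric functions $\chi_1,\chi_2,\chi_3$, smooth and compactly supported in $C_{\delta_0}$ minus the pole, such that the matrix $(\int_\Sigma\chi_i(P_4^m)^2)$ is invertible. Set
\[
W=20-20\,\one_{C_\delta}+\tau_1\chi_1+\tau_2\chi_2+\tau_3\chi_3.
\]
The norm of the form $\int_{C_\delta}uv$ on $\mH^1(\Sigma)$ tends to $0$ with $\delta$. For small $\delta$, the implicit function theorem gives $\tau$ such that the three $\Phi_m$ vanish. We obtain non zero Neumann solutions $Y_m=g_m(X_3)e^{im\phi}$ of $\Delta_\Sigma Y+WY=0$. Outside $C_{\delta_0}$, $g_m$ solves Legendre's equation with $g_m'(0)=0$, so it is a multiple of $P_4^m$. In $C_\delta$ we have $W=0$. After normalization, $Y_m=\zeta^m$ there, where $\zeta$ is the stereographic coordinate centred at the pole.

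Define $\rho_0$ by $k^2(1+\rho_0)=\pi^2(W\circ\kappa)/\cosh^2\pi x$ for $|x|<1$, $\rho_0=t$ for $1<x<2$, and $\rho_0=0$ elsewhere. By Remark \ref{RemInv} we can choose $t$ so that $p(\rho_0)=0$. The functions $u_m=Y_m\circ\kappa$ solve \eqref{Pb} for $|x|<1$. For $1/2<|x|<1$ they involve only the $\cos(j\pi y)$ with $j\le4\le N-1$. Since $\rho_0$ does not depend on $y$ for $|x|>1/2$, they extend mode by mode to bounded solutions. The functions $u_0$, $\Re e\,u_2$, $\Im m\,u_2$, $\Im m\,u_4$ are linearly independent, and in $\Ob:=\kappa^{-1}(C_\delta)$ they satisfy $u_0\,\Im m\,u_4=2\,\Re e\,u_2\,\Im m\,u_2$.
\end{proof}

Item i) applies to square and circular ducts. In item ii), $\rho_0$ does not vanish outside $\Ob$.

\section{Relative invisibility without ontoness}\label{SecRel}

The next arguments will also be applied to two model problems, so we state them a little more generally. Let $D\subset\R^d$ be a ball centred at $0$, and write $D_r=\{|z|<r\}$. Let $H$ be the real space $\mH^1$, with any equivalent inner product, of a bounded Lipschitz domain containing $D$, or of the sphere $\R^2\cup\{\infty\}$ if $d=2$. A bounded self-adjoint Fredholm operator $A$ on $H$ is \emph{admissible} if no non zero element of $V=\ker A$ vanishes in $D$ and if, for some $q\in\mL^\infty(D)$,
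\[
(Au,\psi)=\int_D\nabla u\cdot\nabla\psi-q\,u\psi\,dz\qquad\forall u\in H,\ \psi\in\Cc(D).
\]
The operators $A(\rho,\B)$ are admissible for any ball of $\Ob$, after a translation of the coordinates.

\subsection{The second differential}

\begin{lemma}\label{LemHess}
Let $A$ be admissible, let $(v_i)$ be a basis of $V$, and let $Q\ne0$ be a relation in $D$. Then the quadratic form
\[
h_Q(\mu):=\sum_{i,j}Q_{ij}(GM_\mu v_i,M_\mu v_j)
\]
is positive definite on subspaces of $\Cc(D)$ of arbitrarily large dimension.
\end{lemma}
\begin{proof}
We may assume that the basis is adapted at $0$, and we use the notation \eqref{DefK}. By \eqref{Blow}, $K(z,z)\equiv0$. Fix an integer $J>\max m_i$.

$\star$ \emph{Compactly supported correctors.} For a harmonic polynomial $P$ of degree less than $J$, set
\[
T_l^P:=\sum_{i_1,\dots,i_l}(\partial_{i_1}\cdots\partial_{i_l}P)\,\partial_{i_1}\cdots\partial_{i_l}.
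\]
Then $T_0^P=P$, $T_J^P=0$ and $\Delta T_l^P=T_l^P\Delta+2T_{l+1}^P$. Given $g\in\Cc(D_1)$, define
\[
\sigma:=(-\Delta)^Jg,\qquad \psi_i:=\sum_{l=0}^{J-1}2^l\,T_l^{P_i}(-\Delta)^{J-1-l}g\in\Cc(D_1).
\]
When $-\Delta$ is applied to $\psi_i$ the sum telescopes, and $-\Delta\psi_i=P_i\sigma$.

$\star$ \emph{Concentration.} For small $r$, set $\mu_r(z)=\sigma(z/r)$ and $\Psi_i(z)=r^{m_i+2}\psi_i(z/r)$. Then $-\Delta\Psi_i=P_i\mu_r$ and $\|\Psi_i\|=O(r^{m_i+1+d/2})$. Let $e_i:=M_{\mu_r}v_i-A\Psi_i$. By \eqref{Lead}, for all $u\in H$,
\[
|(e_i,u)|=\Big|\int\big((v_i-P_i)\mu_r+q\Psi_i\big)u\,dz\Big|\le Cr^{m_i+\alpha}\|u\|_{\mL^1(D_r)}.
\]
The H\"older and Sobolev inequalities give $\|u\|_{\mL^1(D_r)}\le Cr^{1+d/2-\alpha/2}\|u\|$. Hence $\|e_i\|=o(r^{m_i+1+d/2})$. Since $AGA=A$, we find
\[
(GM_{\mu_r}v_i,M_{\mu_r}v_j)=(A\Psi_i,\Psi_j)+o(r^{m_i+m_j+d+2})=r^{m_i+m_j+d+2}\Big(\int P_i\sigma\,\psi_j\,dz+o(1)\Big).
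\]
Write $K(z,z+t)=\sum_lK_l(z;t)/l!$, with $K_l$ homogeneous of degree $l$ in $t$. With the coefficients placed on the left, $K_l(z;\partial)=\sum_{m_i+m_j=s}Q_{ij}P_iT_l^{P_j}$. Therefore
\begin{equation}\label{Lim1}
\lim_{r\to0}r^{-s-d-2}h_Q(\mu_r)=h^0(g):=\sum_{l=0}^{J-1}2^l\int\big((-\Delta)^Jg\big)\,K_l(z;\partial)(-\Delta)^{J-1-l}g\,dz.
\end{equation}

$\star$ \emph{Oscillation.} Let $n$ be the smallest index such that $K_n\not\equiv0$. Since $K\not\equiv0$ and $K_0\equiv0$, we have $1\le n<J$. Comparing the terms of degree $n$ in $t$ in $K(z,z+t)=K(z+t,z)$ gives $K_n(z;t)=K_n(z;-t)$, so $n$ is even. For each $z$, the polynomial $K_n(z;\cdot)$ is harmonic and vanishes at $0$, so its mean on the unit sphere is zero. Consequently there are a unit vector $\xi$ and a ball $D'\subset D_1$ such that $(-1)^{n/2}K_n(z;\xi)>0$ in $D'$. For $\chi\in\Cc(D')\setminus\{0\}$, we get
\begin{equation}\label{Lim2}
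\lim_{\tau\to+\infty}\tau^{n+2-4J}h^0\big(\chi\cos(\tau\xi\cdot z)\big)=2^{n-1}\int(-1)^{n/2}K_n(z;\xi)\chi^2\,dz>0.
\end{equation}
Now let $\chi$ range over any finite dimensional subspace of $\Cc(D')$. On such a space, pointwise convergence of quadratic forms is uniform on the unit sphere. Choose first $\tau$ large in \eqref{Lim2}, then $r$ small in \eqref{Lim1}. The linear map $\chi\mapsto\mu_r$ then satisfies $h_Q(\mu_r)>0$ for all $\chi\ne0$. In particular it is injective, and its range is the required subspace.
\end{proof}

The following algebraic fact is a form of the regular zero lemma of control theory \cite[Chap.~20]{AS}. We give a proof for completeness.

\begin{lemma}\label{LemQuad}
Let $X$ be a real vector space of infinite dimension and $h:X\times X\to\R^n$ a symmetric bilinear map. Write $h(\mu)=h(\mu,\mu)$. Assume that for each $\lambda\in\R^n\setminus\{0\}$, the form $\lambda\cdot h$ takes a positive value on every subspace of finite codimension. Then there is $\mu_0\ne0$ such that $h(\mu_0)=0$ and $h(\mu_0,\cdot):X\to\R^n$ is onto.
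\end{lemma}
\begin{proof}
Below, $Y$ denotes a subspace of finite codimension. Everything is trivial for $n=0$, so let $n\ge1$. We first show by induction on $n$ that each $h(Y)$ is dense in $\R^n$.

Let $\mathcal{C}:=\bigcap_Y\overline{h(Y)}$. For $\mu\in Y$, the space $Y'=\{\nu\in Y\mid h(\mu,\nu)=0\}$ has finite codimension, and $h(\mu)+h(Y')\subset h(Y)$. Hence
\begin{equation}\label{Cone}
\overline{h(Y)}+\mathcal{C}\subset\overline{h(Y)},
\end{equation}
and $\mathcal{C}$ is a closed convex cone. For $\lambda\ne0$, the compact sets $\{c\in\overline{h(Y)}\mid|c|=1,\ \lambda\cdot c\ge0\}$ have the finite intersection property. So no linear form is negative on all of $\mathcal{C}\setminus\{0\}$, which implies that $\mathcal{C}$ contains a line $\Lambda$ through $0$. The induction hypothesis, applied in $\R^n/\Lambda$, shows that $h(Y)+\Lambda$ is dense. By \eqref{Cone}, so is $h(Y)$.

We can now choose successively $\nu_0,\dots,\nu_n$ such that $h(\nu_i,\nu_j)=0$ for $i\ne j$, and such that the $h(\nu_i)$ are the vertices of a simplex with $0$ in its interior. Write $0=\sum t_i^2h(\nu_i)$ with $t_i>0$, and set $\mu_0=\sum t_i\nu_i$. Then $h(\mu_0)=0$, and the vectors $h(\mu_0,\nu_i)=t_ih(\nu_i)$ span $\R^n$.
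\end{proof}

\subsection{Continuation at second order}

\begin{proposition}\label{PropCurve}
Let $A$ be admissible.\\
i) There is an analytic curve $\mu(\eps)=\eps\mu_0+O(\eps^2)$, with $\mu_0\not\equiv0$, in a finite dimensional subspace of $\Cc(D)$, such that $\Phi(M_{\mu(\eps)})=0$ for small $|\eps|$. For $\eps\ne0$, the space $\ker(A-M_{\mu(\eps)})$ has independent products in $D$.\\
ii) Let $\delta>0$. For every small enough self-adjoint operator $Z$, there is $\mu\in\Cc(D)$ with $\|\mu\|_\infty\le\delta$ and $\Phi(Z+M_\mu)=0$. In particular $\dim\ker(A-Z-M_\mu)=\dim\ker A$.
\end{proposition}
\begin{proof}
Let $L$ be the map \eqref{DefL} on $\Cc(D)$, and let $\mathcal{R}$ be its range. We have
\[
\Phi(M_\mu)=L\mu+\mathcal{H}(\mu,\mu)+O(\|\mu\|_\infty^3),
\]
where $\mathcal{H}$ is symmetric bilinear and $\mathcal{H}(\mu,\mu)(v,v')=(GM_\mu v,M_\mu v')$. Let $h$ be the restriction of $\mathcal{H}$ to $\ker L$, followed by the projection onto $\Sym(V)/\mathcal{R}$. The linear forms on this quotient are the relations $Q$ in $D$. By Lemma \ref{LemHess}, $h$ satisfies the assumption of Lemma \ref{LemQuad}, which provides $\mu_0\in\ker L$.

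Choose subspaces $X_1\subset\ker L$ and $X_2\subset\Cc(D)$ such that $h(\mu_0,\cdot):X_1\to\Sym(V)/\mathcal{R}$ and $L:X_2\to\mathcal{R}$ are isomorphisms. The map
\[
\Theta(\eps,\eta,\xi):=\eps^{-2}\Phi\big(M_{\eps(\mu_0+\eta)+\eps^2\xi}\big),\qquad(\eta,\xi)\in X_1\times X_2,
\]
extends analytically to $\eps=0$, with $\Theta(0,\eta,\xi)=L\xi+\mathcal{H}(\mu_0+\eta,\mu_0+\eta)$. Since $h(\mu_0)=0$, there is $\xi_0$ such that $\Theta(0,0,\xi_0)=0$. At this point, the partial differential $(\eta,\xi)\mapsto L\xi+2\mathcal{H}(\mu_0,\eta)$ is an isomorphism onto $\Sym(V)$. The implicit function theorem gives analytic $\eta(\eps)$, $\xi(\eps)$ with $\Theta=0$, and we set $\mu(\eps)=\eps(\mu_0+\eta(\eps))+\eps^2\xi(\eps)$.

The partial differential of $\Theta$ remains invertible for small $\eps$. So for $\eps\ne0$, the map $\mu\mapsto\Phi(M_\mu)$ is a submersion at $\mu(\eps)$, already along $X_1+X_2$. By \eqref{dPhi}, this gives the independence of the products and proves i). For ii), fix $\eps\ne0$ with $\|\mu(\eps)\|_\infty<\delta$. Then apply the implicit function theorem to $\Phi(Z+M_\mu)=0$ on $\mu(\eps)+X_1+X_2$, with $Z$ as a parameter.
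\end{proof}

We can now remove from \cite[Thm.~4.19]{BBC} the restrictions on the number of modes, on the dimension and on the trapped modes. The direction $\mu_0$ is now provided by the proof.

\begin{theorem}\label{ThmRel}
Let $d\ge2$, $N\ge1$, $\Ob$ and $\rho_0$ be arbitrary.\\
i) There is an analytic curve $\rho_\eps=\rho_0+\eps\mu_0+O(\eps^2)$, with $\mu_0\not\equiv0$ and $\rho_\eps-\rho_0$ in a finite dimensional subspace of $\Cc(\Ob)$, such that for small $|\eps|$,
\[
\Sc(\rho_\eps)=\Sc(\rho_0)\qquad\mbox{and}\qquad p(\rho_\eps)=p(\rho_0).
\]
Moreover $\rho_\eps$ is regular for $\eps\ne0$.\\
ii) For every $\delta>0$, the set $\{\Sc(\rho_0+\mu)\mid\mu\in\Cc(\Ob),\ \|\mu\|_\infty\le\delta\}$ is a neighbourhood of $\Sc(\rho_0)$ in $\M$.
\end{theorem}
\begin{proof}
Take $A$ as in Lemma \ref{LemRed} and a ball $D\subset\Ob$. For i), set $\rho_\eps=\rho_0+k^{-2}\mu(\eps)$, with $\mu(\eps)$ given by Proposition \ref{PropCurve} i). For ii), we may assume that $\delta$ is small. If $S$ is close to $\Sc(\rho_0)$, the associated $\B$ is close to $\B_0$, and we use Proposition \ref{PropCurve} ii) with $Z=\gamma^*(\B-\B_0)\gamma$. In both cases Lemma \ref{LemRed} concludes.
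\end{proof}

\begin{remark}
For $\eps\ne0$, the equation $\Phi=0$ defines near $\rho_\eps$ a submanifold of finite codimension of $\rho_0+\mL^\infty(\Ob)$. So every obstacle is a limit of infinite dimensional families of obstacles with the same scattering matrix.
\end{remark}

\section{Prescribed scattering matrices}\label{SecAll}

\subsection{Perturbation of trapped modes}

We first determine exactly which matrices are attained arbitrarily close to a given obstacle.

\begin{theorem}\label{ThmFano}
Let $\rho_0$ be an obstacle and $S\in\M$. The following assertions are equivalent:\\
i) for every $\delta>0$, there is $\mu\in\Cc(\Ob)$ with $\|\mu\|_\infty\le\delta$ and $\Sc(\rho_0+\mu)=S$;\\
ii) $\rank(\Sc(\rho_0)-S)\le p(\rho_0)$.
\end{theorem}
\begin{proof}
Let $\B$ be associated with $S$. Set $A=A(\rho_0,\B)$, $V=\ker A$ and $n=\rank(\Sc(\rho_0)-S)$. By Lemma \ref{LemKer}, $\dim V=2N-n+p(\rho_0)$. If i) holds, arbitrarily small perturbations of $A$ have a kernel of dimension at least $2N$. Lemma \ref{LemLS} gives $\dim V\ge2N$, which is ii).

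Assume ii). By Theorem \ref{ThmRel} i), we may suppose that $\rho_0$ is regular. Let $e_1,\dots,e_n$ be a basis of $(\gamma V)^\perp\subset\R^{2N}$, and set $w_i=G\gamma^*e_i$. Since $\gamma^*e_i\perp V$, we have $Aw_i=\gamma^*e_i$. So the $w_i$ belong to $\V(\rho_0)$. They are linearly independent modulo $V$, because $\gamma^*$ is injective. Pick linearly independent trapped modes $t_1,\dots,t_n\in V$. By regularity, every symmetric bilinear form on $\V(\rho_0)$ is of the form \eqref{DefL}. Hence there is $\mu_0\in\Cc(\Ob)$ such that
\[
\int\mu_0\,vv'\,dz=0\quad\forall v,v'\in V,\qquad\int\mu_0\,w_it_j\,dz=\delta_{ij}.
\]
The subspace $V$ of $\V(\rho_0)$ has independent products. The implicit function theorem thus gives $\mu(\eps)=\eps\mu_0+O(\eps^2)$ in $\Cc(\Ob)$ with $\Phi(M_{\mu(\eps)})=0$.

Set $U_\eps=U(M_{\mu(\eps)})$, so that $\ker(A-M_{\mu(\eps)})=U_\eps V$. As $\eps\to0$, we have $\gamma U_\eps v\to\gamma v$ for $v\in V$. Since $\gamma t_j=0$, we also have
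\[
\eps^{-1}\gamma U_\eps t_j\to\gamma GM_{\mu_0}t_j,\qquad\mbox{with}\qquad e_i\cdot\gamma GM_{\mu_0}t_j=(w_i,M_{\mu_0}t_j)=\delta_{ij}.
\]
Together these limits span $\R^{2N}$. Therefore $\gamma U_\eps V=\R^{2N}$ for small $\eps\ne0$, and Lemma \ref{LemKer} gives $\Sc(\rho_0+k^{-2}\mu(\eps))=S$.
\end{proof}

\subsection{Obstacles with many trapped modes}

To reach all of $\M$, it remains to create $2N$ trapped modes. We start with a model problem in the unit ball. For $u\in\mH^1(D_1)$, let $u_l$ be the component of $u|_{\partial D_1}$ on the spherical harmonics of degree $l$, and set
\begin{equation}\label{DefEn}
\mathcal{E}(u):=\int_{D_1}|\nabla u|^2dz+\sum_{l\ge0}(l+d-2)\|u_l\|^2_{\mL^2(\partial D_1)}.
\end{equation}
The sum is the Dirichlet energy of the harmonic extension $\sum|z|^{2-d-l}u_l$ outside $D_1$. For $W\in\mL^\infty(D_1)$, let $A_W$ be the operator on $\mH^1(D_1)$ of the form $\mathcal{E}(u)-\int Wu^2dz$. It is admissible.

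\begin{lemma}\label{LemModel}
For each $n$, there is $W\in\mL^\infty(D_1)$ with $\inf W>0$ and $\dim\ker A_W\ge n$.
\end{lemma}
\begin{proof}
Fix $l\ge1$ with $2l+1\ge n$.

$\star$ Let $d\ge3$, and let $Y\neq0$ be a spherical harmonic of degree $l$. Consider the first eigenvalue of $\mathcal{E}$, relative to the $\mL^2$ norm, on the functions $g(|z|)Y(z/|z|)$. It is positive and does not depend on $Y$. There are at least $2l+1$ independent $Y$, so we take $W$ equal to this constant.

$\star$ Let $d=2$ and $W_0=4l(l+1)(1+|z|^2)^{-2}$. On $\mH^1$ of the sphere, the form $\int_{\R^2}|\nabla u|^2-W_0u^2\,dz$ defines an admissible operator. Its kernel is the space of spherical harmonics of degree $l$, of dimension $2l+1$. By the Sobolev embedding, the norm of the form $\int_{|z|>R}W_0uv\,dz$ tends to $0$ as $R\to+\infty$. For large $R$, Proposition \ref{PropCurve} ii) gives $\mu\in\Cc(D_1)$ with $|\mu|\le1$ such that the kernel still has dimension $2l+1$ when $W_0$ is replaced by $W_1=W_0\one_{D_R}+\mu$. The elements of this kernel are harmonic with finite energy outside $D_R$. Since $W_0\ge2$ in $D_1$, the function $W(z)=R^2W_1(Rz)$ has the required properties.
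\end{proof}

\begin{proposition}\label{PropTrap}
Let $\rho_0$ be an obstacle, $D$ a ball with $\overline D\subset\Ob$, and $m\ge1$. There is $f\in\mL^\infty(D)$ with $\inf_Df>0$ and $p(\rho_0+f)\ge m$.
\end{proposition}
\begin{proof}
Write $D=D_{r_0}$ and $H=\mH^1(\Om_\ell)$. By Remark \ref{RemInv}, fix $t>0$ such that $A:=A(\rho_0+t\one_D,0)$ is invertible. Let $W$ be given by Lemma \ref{LemModel} with $n=m+2N$. We insert a copy of $W$ in $D_r$. Below, $o(1)$ refers to $r\to0$.

$\star$ \emph{Decoupling.} Let $H_r'=\{u\in H\mid u=0\mbox{ in }D_r\}$, and let $\Pi_r$ be the orthogonal projection onto $H_r:=(H_r')^\perp$. Since $d\ge2$, the functions vanishing near $0$ are dense in $H$, so $\Pi_r\to0$ strongly. The operators $\Id-A$ and $M_1$ are compact. It follows that $\|(\Id-A)\Pi_r\|\to0$, and that $\|u\|_{\mL^2}\le o(1)\|u\|$ uniformly on $H_r$. For $g\in\mL^\infty(D_r)$, the operator $M_g$ vanishes on $H_r'$. So in $H_r\oplus H_r'$,
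\[
A-M_g=\begin{pmatrix}\Id-M_g+o(1)&o(1)\\ o(1)&A_r'\end{pmatrix},
\]
where $A_r'$ and the remainders do not depend on $g$. Taking $g=0$ shows that $A_r'$ has a uniformly bounded inverse. By a Schur complement, $\ker(A-M_g)$ is isomorphic to the kernel of a quadratic form on $H_r$ of the type
\begin{equation}\label{Schur}
\|u\|^2-\int gu^2\,dz+o(1)\|u\|^2,
\end{equation}
whose last term does not depend on $g$.

$\star$ \emph{Rescaling.} The map $u\mapsto\hat u:=u(r\,\cdot)|_{D_1}$ is a bijection from $H_r$ to $\mH^1(D_1)$, and $u\in H_r$ has minimal norm among the extensions of $u|_{D_r}$. Let $r^{d-2}\mathcal{E}_r(\hat u)$ be the minimal Dirichlet energy of the extensions in $\mH^1_0(D)$. Fix $\chi\in\Cc(D)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Then on $H_r$,
\[
\|u\|^2\le r^{d-2}\mathcal{E}_r(\hat u)\le\|\nabla(\chi u)\|_{\mL^2}^2\le(1+o(1))\|u\|^2.
\]
Set $R=r_0/r$ and separate variables in the annulus $1<|z|<R$. We find that $\mathcal{E}_r$ is given by \eqref{DefEn}, with each coefficient $l+d-2$ increased by $j/(R^j-1)$, where $j=2l+d-2$. For $j=0$ this quantity is read as $1/\ln R$, and it is always at most $1/\ln R$. Hence, uniformly on $H_r$,
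\[
r^{2-d}\|u\|^2=\mathcal{E}(\hat u)+o(1)\|\hat u\|^2_{\mH^1(D_1)}.
\]

$\star$ \emph{Conclusion.} Take $g(z)=r^{-2}(W+\mu)(z/r)$ with $\mu\in\Cc(D_1)$. Multiplied by $r^{2-d}$, the form \eqref{Schur} becomes that of $A_W-Z_r-M_\mu$, where $Z_r$ is self-adjoint, does not depend on $\mu$, and tends to $0$ in norm. For small $r$, Proposition \ref{PropCurve} ii) gives $\mu$ with $|\mu|\le\inf W$ such that the kernel has dimension at least $m+2N$. Set $f=t\one_D+k^{-2}g$. Then $\dim\ker A(\rho_0+f,0)\ge m+2N$. By \eqref{Traces}, the elements of this kernel which satisfy the $2N$ conditions $\gamma u=0$ are trapped modes.
\end{proof}

\begin{theorem}\label{ThmAll}
Let $d\ge2$, $N\ge1$, $\Ob$ and $\rho_0$ be arbitrary. There is $\rho_\star\in\rho_0+\mL^\infty(\Ob)$ with the following property. For every $S\in\M$ and every $\delta>0$, there is a regular obstacle $\rho\in\rho_0+\mL^\infty(\Ob)$ such that
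\[
\Sc(\rho)=S,\qquad\rho\ge\rho_0,\qquad\|\rho-\rho_\star\|_\infty\le\delta.
\]
\end{theorem}
\begin{proof}
Let $\rho_\star=\rho_0+f$, with $D$ and $f$ as in Proposition \ref{PropTrap} for $m=2N$. At $\rho_\star$, condition ii) of Theorem \ref{ThmFano} holds for every $S$. Apply that theorem and then Theorem \ref{ThmRel} i), both with $D$ in place of $\Ob$, keeping the total perturbation below $\min(\delta,\inf_Df)$.
\end{proof}

\begin{remark}
With $S=\Sc(0)$, we obtain an exact cloak for $\rho_0$, which can be placed away from $\rho_0$. With $\rho_0\equiv0$ and $S=\left(\begin{smallmatrix}0&T\\T^\top&0\end{smallmatrix}\right)$, where $T$ is a permutation matrix, we obtain an exact modal converter whose index satisfies $1+\rho\ge1$. Theorem \ref{ThmFano} with $S=-\Sc(\rho_\star)$ shows that $2N$ trapped modes are necessary for a single obstacle $\rho_\star$ to serve all $S$.
\end{remark}

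\section{Additional constraints}\label{SecTwo}

Piecewise constant invisible obstacles are computed in \cite[\S6]{BBC}, without an existence proof. If the inclusions may be chosen, one value of the contrast suffices for all scattering matrices.

\begin{theorem}\label{ThmTwo}
Let $d\ge2$, $N\ge1$, $\Ob$ and $\rho_0$ be arbitrary. There is $c_0>0$ such that, for all $c\ge c_0$ and all $S\in\M$, some finite union of cubes $E\subset\Ob$ satisfies $\Sc(\rho_0+c\one_E)=S$.
\end{theorem}
\begin{proof}
We may assume that $\Ob$ is a cube. Apply Theorem \ref{ThmAll} to $\rho_0+\one_\Ob$ with $\delta=1$. We get a constant $c_0$, independent of $S$, and $f\in\mL^\infty(\Ob)$ such that $1\le f\le c_0-1$ in $\Ob$, $\rho_0+f$ is regular and $\Sc(\rho_0+f)=S$.

Take $A$ and $\Phi$ as in Lemma \ref{LemRed} at the obstacle $\rho_0+f$. Let $\tau\mapsto\mu_\tau$ be a linear right inverse of $k^2L$. For small $\eta>0$ and $|\tau|\le\eta$, we have $|\mu_\tau|\le1/2$ and
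\[
|\Phi(k^2M_{\mu_\tau})-\tau|\le\eta/2.
\]
Divide $\Ob$ into cubes of side $h$. In each of them, say $\mathscr{K}$, take the concentric cube of volume $c^{-1}\int_{\mathscr{K}}(f+\mu_\tau)\,dz$. Let $E_\tau$ be the union of these smaller cubes. The function $g=c\one_{E_\tau}-f-\mu_\tau$ is bounded by $c$ and has mean zero on each $\mathscr{K}$. By the Poincar\'e inequality in $\mL^1$,
\[
\Big|\int g\,uv\,dz\Big|\le Ch\|\nabla(uv)\|_{\mL^1}\le C'h\|u\|\|v\|.
\]
Thus $Z_\tau:=k^2M_{c\one_{E_\tau}-f}$ equals $k^2M_{\mu_\tau}+O(h)$, uniformly in $\tau$. It depends continuously on $\tau$, by the H\"older and Sobolev inequalities. For small $h$, the map $\tau\mapsto\tau-\Phi(Z_\tau)$ therefore sends the ball $|\tau|\le\eta$ continuously into itself. Brouwer's theorem gives $\tau$ with $\Phi(Z_\tau)=0$. For $\eta$ and $h$ small, Lemma \ref{LemRed} yields $\Sc(\rho_0+c\one_{E_\tau})=S$.
\end{proof}

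\section{Concluding remarks}

At any wavenumber other than a cut-off, relative invisibility can always be achieved and the range of the scattering map is all of $\M$. One question of \cite{BBC} is answered only in part. In the strip with $N\ge2$, we do not know whether $\dd\Sc(\rho_0)$ is always onto when $\rho_0$ vanishes outside $\Ob$ but neither condition of Proposition \ref{PropReg} holds. This is the case when $\overline\Ob\subset\Om$ and $\supp\rho_0=\overline\Ob$. Existence is not affected. Ontoness is recovered by enlarging $\Ob$ arbitrarily little (Theorem \ref{ThmFirst}), or by moving $\rho_0$ arbitrarily little without changing $\Sc$ (Theorem \ref{ThmRel}).

Our proofs give no estimate of the contrast $c_0$ in terms of $k$ and $\Ob$. The obstacles of Section \ref{SecAll} also rely on resonances, so one should expect them to be very sensitive to perturbations. Finding the smallest contrast which realizes a given matrix is a natural next problem.

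\end{document}
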